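\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tS}{\tilde S}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GaL}{\operatorname{\Gamma L}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
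\let\la=\lambda
\let\vhi=\varphi
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\begin{document}

\title[Fields of values and height zero]{Fields of Values in the Height Zero Theorem for Principal Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we determine all fields $K$ such that the heights of the
$K$-valued characters in the principal $p$-block decide whether a finite group
has abelian Sylow $p$-subgroups. This gives the best possible form of the Galois
versions of Brauer's height zero conjecture for principal blocks. For $p=2$ the
answer involves the prime divisors of the Fermat numbers.
\end{abstract}

\maketitle

\section{Introduction}

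Which character values does Brauer's height zero conjecture really need? Let $p$
be a prime and let $B_0(G)$ be the principal $p$-block of a finite group $G$.
For a subfield $K$ of $\CC$, write $\Irr_K(B_0(G))$ for the set of irreducible
characters in $B_0(G)$ with values in $K$. We call $K$ a \emph{height zero field
for $p$} if the following holds for all finite groups $G$: the Sylow
$p$-subgroups of $G$ are abelian if and only if every character in
$\Irr_K(B_0(G))$ has degree prime to $p$. Brauer's conjecture for principal
blocks, proved in \cite{KM,NT,MN21}, says that $\CC$ is such a field. The smaller
the field, the stronger the theorem.

Malle and Navarro \cite[Thm~A]{MN23} showed that for $p=2$ one can take the
fixed field of the automorphism $\sigma$ of $\QQ^\ab$ which is trivial on
$2$-power roots of unity and inverts those of odd order. For arbitrary $p$, let
$\cJ$ be the group of all automorphisms of $\QQ^\ab$ of order dividing $p$ that
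fix the $p$-power roots of unity. Malle, Moret\'o, Rizo and Schaeffer Fry
\cite{MMRS} conjectured that the fixed field of $\cJ$ is a height zero field,
and proved this for $p=2$. The proof for odd $p$ was completed by Moret\'o, Rizo
and Souza \cite[Thm~A]{MRS}. As far as we know, this is the strongest result of
its kind to date.
\medskip

Our main result determines all height zero fields. Here $\zeta_n=\exp(2\pi i/n)$
and $\Phi_n$ is the $n$-th cyclotomic polynomial.

\begin{thmA}
 Let $p$ be a prime. A subfield $K$ of $\CC$ is a height zero field for $p$ if
 and only if the following three conditions hold.
 \begin{enumerate}[\rm(1)]
  \item $K$ contains all roots of unity of $p$-power order.
  \item For every $k\ge1$ there is a prime divisor $r_k$ of $\Phi_{p^k}(p)$ such
   that $[K(\zeta_{r_k}):K]$ divides $p$.
  \item If $p=3$, then $\sqrt5\in K$.
 \end{enumerate}
\end{thmA}

The fixed field of $\cJ$ satisfies these conditions, so Theorem~A contains the
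results just quoted. That field is ramified at all but finitely many primes. In
contrast, a minimal field in Theorem~A is ramified only at $p$, at the primes
$r_k>p^k$, and at $5$ when $p=3$. For the prime considered in \cite{MN23} we
obtain the following.

\begin{corB}
 Choose a prime divisor $r$ of each Fermat number $2^{2^n}+1$, and let $K$ be
 generated by the corresponding numbers $\cos(2\pi/r)$ and the $2$-power roots
 of unity. Then a finite group $G$ has abelian Sylow $2$-subgroups if and only
 if all characters in $\Irr_K(B_0(G))$ have odd degree. Every field with this
 property contains one of these fields $K$.
\end{corB}

It was asked in \cite{MN23} whether the characters fixed by some non-trivial
subgroup $H$ of $\Gal(\QQ^\ab/\QQ)$ suffice in Brauer's conjecture. For
principal blocks, Theorem~A lists all such subgroups.

\begin{corC}
 The fixed field of $H\le\Gal(\QQ^\ab/\QQ)$ is a height zero field for $p$ if
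 and only if $H$ fixes the $p$-power roots of unity, $H$ fixes $\sqrt5$ in case
 $p=3$, and each $\Phi_{p^k}(p)$ with $k\ge1$ has a prime divisor $r$ such that
 $\tau^p$ fixes $\zeta_r$ for all $\tau\in H$.
\end{corC}

The introduction of \cite{MMRS} raises the possibility of replacing $\cJ$ by
the group of all automorphisms of $p$-power order fixing the $p$-power roots of
unity. This fails for every $p$, since all prime divisors of $\Phi_{p^2}(p)$ are
congruent to $1$ modulo $p^2$. For $p=2$ the group $2^4\rtimes D_{10}$ is a
counterexample. We make no claim about non-principal blocks.
\medskip

The Galois groups in \cite{MN23,MMRS,MRS} are $p$-groups. This yields invariant
characters by counting arguments and permits a reduction to $G=\bO^{p'}(G)$. In
our situation the counting arguments are not available, nor is that reduction
when $p$ is odd, so the characters have to be constructed. The outline of our
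induction comes from \cite{MN23}, and the use of the classification theorems of
\cite{GLPST} follows \cite{MMR,MRS}. We also rely on the work of Lyons,
Mart\'inez, Navarro and Tiep \cite{LMNT} and of Ruhstorfer and Schaeffer Fry
\cite{RS} on extending characters within principal blocks.

Almost simple groups are treated in Section~\ref{sec:simple}, central extensions
in Section~\ref{sec:central}, and linear and permutation groups in
Section~\ref{sec:orbits}. Theorem~A is proved in Section~\ref{sec:proof}. Both
corollaries follow from it at once, as $\Gal(\QQ(\zeta_r)/\QQ)$ is cyclic for
$r$ prime.

\section{Characters of almost simple groups}\label{sec:simple}

Up to and including Theorem~\ref{thm:suff}, $K$ is a field satisfying (1)--(3),
with a fixed choice of primes $r_k$, and $\cG=\Gal(K\QQ^\ab/K)$. Thus $p$ has
order $p^k$ modulo $r_k$, and $\cG$ acts on $\langle\zeta_{r_k}\rangle$ through
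the subgroup of order $p$ of $(\ZZ/r_k\ZZ)^\times$. Since $\Phi_4(2)=5$ and
$\Phi_3(3)=13$, we have
$$\sqrt5\in K\ \text{ if }p\le3,\qquad \sqrt{13}\in K\ \text{ if }p=3.$$
Any extension of a height zero field is again one. So for $p=2$ we may and do
assume that $K$ is as in Corollary~B; then $\sigma$ fixes $K$.

\subsection{Principal blocks and extensions}

For class functions $\alpha,\beta$ of $G$ let
$[\alpha,\beta]^0=|G|^{-1}\sum_g\alpha(g)\overline{\beta(g)}$, where $g$ runs
over the $p$-regular elements. The stabiliser of a character $\theta$ is denoted
by $G_\theta$.

\begin{lem}\label{lem:blocks}
 Let $N\unlhd G$.
 \begin{enumerate}[\rm(a)]
  \item An irreducible character of $G$ which is induced from the principal
   block of a subgroup lies in $B_0(G)$.
  \item If $G/N$ is a $p$-group, or if $\bC_G(Q)\le N$ for some $p$-subgroup $Q$
   of $N$, then $B_0(G)$ is the only block covering $B_0(N)$.
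  \item If $G/N$ is a $p'$-group and $G=N\bC_G(Q)$ for $Q\in\Syl_p(N)$, then
   restriction is a bijection $\Irr(B_0(G))\to\Irr(B_0(N))$.
  \item Let $\chi,\psi\in\Irr(G)$ with $p\nmid\psi(1)$. Then $\chi$ and $\psi$
   lie in the same block if and only if $[\chi,\psi]^0\ne0$.
  \item If $p=2$ and $|G:N|$ is odd, then every $\theta\in\Irr_K(B_0(N))$ lies
   under some $\chi\in\Irr_K(B_0(G))$, with $\chi_N=\theta$ if $G_\theta=G$.
 \end{enumerate}
\end{lem}

\begin{proof}
See \cite[6.2, 6.7]{Na98} for (a), \cite[9.6, 9.19, 9.20, 9.26]{Na98} for (b),
\cite{Al,Da} for (c), and \cite[3.19, 3.25]{Na98} for (d). In (e), by
\cite[Lemma~3.2(b)]{MN23} there is exactly one $\sigma$-invariant $\chi$ over
$\theta$; it lies in $B_0(G)$ and extends $\theta$ if $G_\theta=G$. By uniqueness
it is fixed by $\cG$.
\end{proof}

The next lemma should be compared with the ``going down'' results of
\cite{LMNT}.

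\begin{lem}\label{lem:down}
 Let $N$ be a direct product of non-abelian simple groups of order divisible by
 $p$, and let $N\le J\le I\le\Aut(N)$. If $\chi\in\Irr(B_0(I))$ and $\chi_N$ is
 irreducible, then $\chi_J\in\Irr(B_0(J))$.
\end{lem}

\begin{proof}
Let $Q\in\Syl_p(N)$. The automorphisms of a simple factor which centralise a
Sylow $p$-subgroup form a group with a normal $p$-complement, by \cite{Gl} for
$p=2$ and \cite{Gr} for odd $p$. As $\bC_I(Q)$ normalises each factor, it has a
normal $p$-complement $C$. By the Frattini argument $M=NC$ is normal in $I$, so
$\chi_M\in\Irr(B_0(M))$.

Let $M_1=M\cap J$ and $x\in M_1$. Both $|x^M|/|x^N|$ and $|x^{M_1}|/|x^N|$ divide
the $p'$-number $|M:N|$. So the congruence $|x^M|\chi(x)/\chi(1)\equiv|x^M|$,
modulo a prime ideal over $p$, remains true with $M_1$ in place of $M$. Hence
$\chi_{M_1}\in\Irr(B_0(M_1))$. Now apply Lemma~\ref{lem:blocks}(b) to both steps
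of $M_1\unlhd N\bC_J(Q)\unlhd J$.
\end{proof}

\begin{lem}\label{lem:mult}
 Let $G/N$ be a $p$-group, $P\in\Syl_p(G)$ and $Q=P\cap N$. Let
 $\theta\in\Irr_K(N)$ and $\vhi\in\Irr(Q)$ be $P$-invariant, with
 $p\nmid[\theta_Q,\vhi]$. Then every $\chi\in\Irr(G)$ over $\theta$ is
 $K$-valued.
\end{lem}

\begin{proof}
The subgroups $N\langle x\rangle$ with $x\in P$ cover $G$, so we may assume that
$G=N\langle x\rangle$. Then $\chi$ extends $\theta$, and $\vhi$ has an extension
$\hat\vhi$ to $P$. The number
$|Q|^{-1}\sum_{y\in Qx}\chi(y)\overline{\hat\vhi(y)}$ is the trace of the
$p$-element $x$ on a space of dimension $[\theta_Q,\vhi]$, so it is non-zero.
Thus $\chi(y)\ne0$ for some $y\in Qx$. For $\tau\in\cG$ we have
$\chi^\tau=\nu\chi$ with $\nu\in\Irr(G/N)$. Since $\chi(y)\in K$, we get
$\nu(y)=1$ and so $\nu=1$.
\end{proof}

For the rest of this section, $S$ is a non-abelian simple group of order
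divisible by $p$, and $S\le A\le\Aut(S)$.

\begin{prop}\label{prop:abelian}
 If $A$ has abelian Sylow $p$-subgroups, then some $1_S\ne\vhi\in\Irr(S)$ has an
 extension in $\Irr_K(B_0(A_\vhi))$.
\end{prop}

\begin{proof}
For odd $p$ there is a non-linear $\vhi\in\Irr(S)$ with a $\QQ(\zeta_p)$-valued
extension in $B_0(\Aut(S)_\vhi)$. This is part of condition $(\star)$ of
\cite[Def.~2.1]{RS}, which is proved there for groups of Lie type in
characteristic different from $p$, and in \cite{LMNT} for all other simple
groups. Now use Lemma~\ref{lem:down}.

For $p=2$ the index $|A:S|$ is odd, and $S$ is $\PSL_2(q)$ with
$q\equiv\pm3\pmod 8$, ${}^2G_2(q)$, $J_1$ or $\SL_2(2^f)$; see
\cite[\S2.1]{MN23}. The block $B_0(S)$ contains a non-trivial rational character:
the Steinberg character in the first two cases, the character of degree $209$ in
the third, and the character labelled by an element of order $3$ in the last.
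Apply Lemma~\ref{lem:blocks}(e).
\end{proof}

The remainder of the section is devoted to the following result.

\begin{thm}\label{thm:as}
 If $A$ has non-abelian Sylow $p$-subgroups, then $\Irr_K(B_0(A))$ contains a
 character of degree divisible by $p$ whose kernel does not contain $S$.
\end{thm}

\subsection{Alternating and sporadic groups}

We regard $\fA_5$ and $\fA_6$ as $\PSL_2(5)$ and $\PSL_2(9)$.

\begin{prop}
 Theorem~{\rm\ref{thm:as}} holds if $S$ is $\fA_n$ with $n\ge7$, a sporadic
 group, or the Tits group.
\end{prop}

\begin{proof}
For $\fA_n$ it suffices to find a character in $B_0(\fS_n)$ of degree divisible
by $p$ whose partition is not self-conjugate. For $p=2$, one of $(n-2,2)$ and
$(n-2,1^2)$ will do, as observed in \cite{MN23}. For odd $p$ the principal block
has weight $w\ge p$. Take the partition in this block with $p$-quotient
$((w-p),(p-1),(1),\emptyset,\dots,\emptyset)$. By the hook formula its degree has
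the same $p$-part as $w!/((w-p)!\,(p-1)!)=p\binom wp$. It is not self-conjugate,
because $(1^{p-1})$ is not a component of the quotient.

In the other cases $|\Out(S)|\le2$, and $S$ itself has non-abelian Sylow
$p$-subgroups. We use the character tables in \cite{Atl}. For every such pair
$(S,p)\ne(M,13)$, Table~\ref{tab} gives the degree of a character
$\theta\in\Irr(B_0(S))$ with $p\mid\theta(1)$. The starred characters have field
of values $\QQ(\sqrt5)$, occur only for $p\le3$, and induce irreducibly to
$\Aut(S)$. For the other entries $\theta$ can be chosen to have a rational
extension to $\Aut(S)$. Then all its extensions are rational, and one of them
lies in the principal block. Finally, the principal $13$-block of $M$ has seven
characters of positive height. Galois orbits on $\Irr(M)$ have length at most
two, so one of the seven is rational.
\end{proof}

\begin{table}[ht]
\caption{Degrees $\theta(1)$, followed by the primes for which they are used.}
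\label{tab}
\footnotesize
\begin{tabular}{ll|ll}
$M_{11}$& 10 (2)& $Co_3$& 5544 (2,3); 8855 (5)\\
$M_{12}$& 66 (2,3)& $Co_2$& 212520 (2,3,5)\\
$M_{22}$& 154 (2)& $Co_1$& 276 (2,3); 8855 (5)\\
$M_{23}$& 22 (2)& $Fi_{22}$& 78 (2,3)\\
$M_{24}$& 252 (2); 483 (3)& $Fi_{23}$& 3588 (2,3)\\
$J_2$& 36 (2); $21^*$ (3)& $Fi_{24}'$& 1337276304 (2,3,7)\\
$J_3$& $1938^*$ (2,3)& $HN$& 760 (2,5); $8778^*$ (3)\\
$J_4$& 1776888 (2); 1085604531 (3,11)& $Th$& 2572752 (2,3); 2450240 (5)\\
$HS$& 770 (2,5)& $Ly$& 1534500 (2,3,5)\\
$McL$& 22 (2); 231 (3); 3520 (5)& $B$& 1139374 (2); 96255 (3,5)\\
$Suz$& 780 (2,3)& $M$& 18538750076 (2,7);\\
$He$& 11900 (2,7); 17493 (3)& & 293553734298 (3);\\
$Ru$& 406 (2); 76125 (3); 27405 (5)& & 125510727015275 (5)\\
$O'N$& 175770 (2,7)& ${}^2F_4(2)'$& 78 (2,3)
\end{tabular}
\end{table}

\subsection{Regular and semisimple characters}

Each remaining simple group has the form $S=\bO^{\ell'}(\tS)$ with $\tS=\bG^F$,
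where $\bG$ is simple of adjoint type in characteristic $\ell$ and $F$ is a
Steinberg map. Let $\FF_q$ be the field of definition; so $q$ is an integer also
for the Suzuki and Ree groups. As usual $\PSL_n(-q)$ means the unitary group. We
have $\Aut(S)=\tS\rtimes D_0$, with $D_0$ generated by graph and field
automorphisms \cite[Thm~2.5.1]{GLS}. Let $\bG^*$ be the dual group,
$G^*=\bG^{*F}$ and $Z=\bZ(G^*)$, so that $|Z|=|\tS:S|$. Semisimple elements of
$\bG^*$ have connected centralisers.

We recall some facts from \cite[Ch.~8]{Ca}. Each semisimple class of $G^*$, with
representative $s$, labels a regular character $\rho_s$ and a semisimple
character $\chi_s$ in $\Irr(\tS)$. Up to sign they are Alvis--Curtis dual, and
$$\chi_s(1)=|G^*:\bC_{G^*}(s)|_{\ell'},\qquad
  \rho_s(1)=|\bC_{G^*}(s)|_\ell\,\chi_s(1).$$
The Gelfand--Graev character $\Gamma$ is the sum of the $\rho_s$, and $\rho_1$ is
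the Steinberg character. Moreover $\rho_s$ is the sum of
$\varepsilon_\bG\varepsilon_\bT R/[R,R]$ over the distinct Deligne--Lusztig
characters $R=R_\bT^\bG(\xi)$ belonging to $s$. In particular, a Galois
automorphism raising the $|\tS|$-th roots of unity to their $k$-th powers sends
$\rho_s$ to $\rho_{s^k}$.

If $p\ne\ell$, then $R_\bT^\bG$ commutes with truncation to $p$-regular
elements. Hence, for $\bG$ of any isogeny type,
\begin{equation}\label{eq:DL}
 [R_\bT^\bG(\xi),1]^0=[\varepsilon_\bG\varepsilon_\bT R_\bT^\bG(\xi),\rho_1]^0
 =\begin{cases}1/|\bT^F|_p&\text{if $\xi$ has $p$-power order,}\\
   0&\text{otherwise.}\end{cases}
\end{equation}

For $J=\tS$, the block statement in part (b) below is due to Hiss \cite{Hi}. The
method of extending both $\Gamma$ and the duality to groups of automorphisms
appears in \cite[\S\S3--4]{RS}. We give a proof of the form that we need.

\begin{lem}\label{lem:GG}
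 Let $\tS\le J\le\Aut(S)$.
 \begin{enumerate}[\rm(a)]
  \item $\Gamma$ extends to a rational character $\hat\Gamma$ of $J$. Exactly
   one irreducible constituent $\hat\rho_s$ of $\hat\Gamma$ lies over $\rho_s$.
   It is induced from an extension of $\rho_s$ to $J_{\rho_s}$, and it is
   $K$-valued if $\cG$ preserves the $J$-orbit of $\rho_s$.
  \item If $p\ne\ell$, $s$ is a $p$-element and $J$ fixes $\chi_s$, then
   $\chi_s$ has an extension in $\Irr_K(B_0(J))$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) Let $U\rtimes T$ be the standard Borel subgroup of $\tS$. As $\bG$ is
adjoint, $T$ acts regularly on the non-degenerate linear characters of $U$, and
$\Gamma=\psi^{\tS}$ for any such $\psi$. These characters are permuted by $D_0$,
so the stabiliser $D$ of $\psi$ in $T(D_0\cap J)$ is a complement to $\tS$ in
$J$. Extend $\psi$ to $\hat\psi\in\Irr(UD)$, trivial on $D$. Then
$\hat\Gamma=\hat\psi^J$ extends $\Gamma$. For a Galois automorphism $\tau$ there
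is a unique $t\in T$ with $\psi^\tau=\psi^t$. By uniqueness $D$ centralises $t$,
so $\hat\psi^\tau=\hat\psi^t$ and $\hat\Gamma$ is rational. The other claims
hold because $\Gamma$ is multiplicity-free.

(b) Here $\hat\rho_s$ is a $K$-valued extension of $\rho_s$. We first show that
it lies in the block $b$ of $\hat\rho_1$. Since $U$ is a $p'$-group, $\hat\Gamma$
is afforded by a $p$-adic lattice whose restriction to $\tS$ is projective. So
the $b$-part of $\hat\Gamma$ restricts to a projective character $\Gamma'$ of
$\tS$, which is a subsum of $\Gamma$ containing $\rho_1$. Projective characters
vanish on $p$-singular elements, whence
$$[\Gamma-\Gamma',\rho_1]^0=[\Gamma-\Gamma',\rho_1]=0.$$
By \eqref{eq:DL} we have $[\rho_t,\rho_1]^0\ge0$ for all $t$, with strict
inequality for $t=s$. Thus $\rho_s$ occurs in $\Gamma'$, as required. Now
Lemma~\ref{lem:blocks}(d) gives $[\hat\rho_s,\hat\rho_1]^0\ne0$.

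The group $J$ acts on the building of $\tS$. For a simplex $x$, possibly empty,
let $U_x$ be the unipotent radical of its stabiliser in $\tS$. For $g\in J_x$
let $c_x(g)$ be the number of cycles of $g$ on the vertices of $x$. For a class
function $\alpha$ of $J$ put
$$(\bD\alpha)(g)=\sum_{x\,:\,g\in J_x}\frac{(-1)^{c_x(g)}}{|U_x|}
  \sum_{u\in U_x}\alpha(gu).$$
This operator commutes with Galois automorphisms. As $U_x$ is a normal
$p'$-subgroup of $J_x$, the element $gu$ is $p$-regular exactly when $g$ is. So
$[\bD\alpha,\beta]^0=[\alpha,\bD\beta]^0$.

If $\alpha$ is afforded by $V$, then $\bD\alpha$ is the Lefschetz character of
the oriented chain complex with coefficients $V^{U_x}$. If $V$ is irreducible for
$\tS$, the homology of this complex is concentrated in one degree and affords the
Alvis--Curtis dual of $\alpha_{\tS}$, up to sign (see \cite{DL} and
\cite[Ch.~4]{CE}). Thus $\pm\bD\alpha$ is an extension of that dual character.
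In particular $\bD1_J=\pm\nu\hat\rho_1$ for a linear character $\nu$ of $J/\tS$,
and $\nu$ is rational by Gallagher's theorem. So
$\chi=\pm\bD(\nu\hat\rho_s)$ is a $K$-valued extension of $\chi_s$, and
$$[\chi,1_J]^0=\pm[\nu\hat\rho_s,\nu\hat\rho_1]^0\ne0.$$
Hence $\chi$ lies in $B_0(J)$.
\end{proof}

Call $s$ \emph{separated} if no image of $s$ under the group of graph and field
automorphisms of $G^*$ is conjugate to $sz$ with $1\ne z\in Z$. This is automatic
if the order of $s$ is prime to $|Z|$. The linear characters of $\tS/S$ act on
the labels through multiplication by $Z$, and automorphisms act through their
duals (see \cite[\S2.5]{GM} and \cite[Prop.~7.2]{Ta}). So if $s$ is separated and
$\chi\in\{\rho_s,\chi_s\}$, then $[\chi_S^a,\chi_S]=[\chi^a,\chi]$ for all
$a\in\Aut(S)$. That is, $\chi_S$ is irreducible and has the same stabiliser as
$\chi$.

\begin{lem}\label{lem:crit}
 Let $s\in G^*\setminus Z$ be semisimple. The conclusion of
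 Theorem~{\rm\ref{thm:as}} holds in each of the following cases.
 \begin{enumerate}[\rm(a)]
  \item $p=\ell$, $s$ is separated, $\cG$ preserves the $A$-orbit of $\rho_s$,
   and $p$ divides $|A:A_{\rho_s}|\,|\bC_{G^*}(s)|$.
  \item $p\ne\ell$, $s$ is a $p$-element, $p$ divides
   $|A:A_{\chi_s}|\,|G^*:\bC_{G^*}(s)|$, and either $s$ is separated or
   $\tS\le A$.
 \end{enumerate}
\end{lem}

\begin{proof}
In (a), the character $\hat\rho_s$ of $\tS A$ restricts irreducibly to $A$, by
Mackey's formula and the Clifford correspondence. It lies over a character of $S$
which is neither trivial nor Steinberg, and so belongs to $B_0(S)$
\cite[Thm~6.18]{CE}. As $\bC_A(U)\le S$ by \cite[Cor.~3.1.4]{GLS},
Lemma~\ref{lem:blocks}(b) applies. In (b), extend $\chi_s$ to its stabiliser in
$\tS A$ by Lemma~\ref{lem:GG}(b). If $\tS\not\le A$, restrict to $A_{\chi_s}$
using Lemma~\ref{lem:down}. Then induce to $A$.
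\end{proof}

\begin{lem}\label{lem:root}
 Suppose that $\bG$ has rank at least $2$ and $S$ is not a Suzuki or Ree group.
 Let $\alpha$ be a long root of $\bG^*$, and let $\omega\in\FF_{q^2}^\times$
 have order greater than $2$, with $\omega^q=\omega^{\pm1}$. In type $A_2$ assume
 that $\omega^3\ne1$. Then $\alpha^\vee(\omega)$ is conjugate to a separated
 element $s(\omega)\in G^*\setminus Z$.
\end{lem}

\begin{proof}
The element $\alpha^\vee(\omega)$ is non-central and conjugate to its inverse. So
its class is $F$-stable and contains some $s\in G^*$. We may assume that $Z\ne1$.
Then any image $s'$ of $s$ under graph and field automorphisms is conjugate to
$\alpha^\vee(\omega')$, with $\omega'$ of the same order as $\omega$.

Suppose that $s'$ is conjugate to $sz$ with $1\ne z\in Z$. Choose a minuscule
module on which $z$ acts as a scalar $c\ne1$, taking the natural module in type
$A$. Its weights pair with $\alpha^\vee$ to $0,\pm1$, and all three values occur
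as the rank is at least $2$. So
$\{c,c\omega,c\omega^{-1}\}=\{1,\omega',\omega'^{-1}\}$. Taking products gives
$c^3=1$. Hence $\omega$ has order $3$ and $3$ divides $|Z|$, so the type is $E_6$
or $A_{n-1}$ with $n\ge6$. But then the eigenvalue $1$ of both $s$ and $s'$ has
multiplicity $15$ out of $27$, or $n-2$ out of $n$. This forces $c=1$, a
contradiction.
\end{proof}

\subsection{Groups of Lie type in characteristic $p$}

\begin{prop}
 Theorem~{\rm\ref{thm:as}} holds if $p=\ell$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:crit}(a) we are done if there is a non-central separated $s$
in a rational class whose centraliser is not a torus. In the situation of
Lemma~\ref{lem:root}, outside type $A_2$, some root is orthogonal to $\alpha$.
There we take $s(\omega)$, with $\omega$ of order $4$ if $p$ is odd and of order
$3$ if $p=2$. In type $A_2$ with $p$ odd, and for ${}^2G_2(q)$, we take an
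involution. For ${}^2F_4(q)$ we take an element in the unique class of elements
of order $3$, with centraliser $\operatorname{SU}_3(q)$.

For ${}^2B_2(q)$ the index $|A:S|$ is odd. We apply Lemma~\ref{lem:blocks}(e) to
a character of degree $(q-1)\sqrt{q/2}$, whose values lie in $\QQ(i)$.

Let $S=\PSL_3(\eps q)$ and $p=2$. Put $N=A\cap\tS$, and let $U\le P\in\Syl_2(A)$.
The unipotent character $\theta$ of $N$ of degree $q(q+\eps)$ is rational,
$A$-invariant and in $B_0(N)$. It has value $\eps q$ on
$\bZ(U)\setminus\{1\}$. The $q-1$ non-linear characters of $U$ have degree $q$
and vanish off $\bZ(U)$, so each occurs once in $\theta_U$. One of them is
$P$-invariant, as $q-1$ is odd. Since $A/N$ is abelian, we may apply
Lemma~\ref{lem:mult} to $NP$, followed by Lemma~\ref{lem:blocks}(b) and~(e).

Finally let $S=\PSL_2(q)$ with $q=p^f$. Then $\tS A$ contains the field
automorphism $\phi$ of order $p$, which raises eigenvalues to the power
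$q_0=q^{1/p}$. Let $p^k$ be the $p$-part of $f$. If $p$ is odd, then $q_0$ has
order $p$ modulo $r_k$, and we take $s\in\SL_2(q)$ of order $r_k$. The
$\cG$-conjugates of $\rho_s$ are then $\langle\phi\rangle$-conjugates. If $p=2$,
then $q_0$ has order $4$ modulo $r_{k+1}$, and we take $s$ of order $r_{k+1}$.
Then $\rho_s$ is $K$-valued. In both cases $s$ has odd order and $\phi$ moves its
class, so Lemma~\ref{lem:crit}(a) applies.
\end{proof}

\subsection{Groups of Lie type in other characteristics}

\begin{prop}
 Theorem~{\rm\ref{thm:as}} holds if $p=2\ne\ell$.
\end{prop}

\begin{proof}
The group $\Aut({}^2G_2(q))$ has abelian Sylow $2$-subgroups. In the other cases
of rank at least $2$, take $s=s(\omega)$ of order $4$. It is conjugate to its
inverse, so its class has even size, and Lemma~\ref{lem:crit}(b) applies. If
$S=\PSL_2(q)$ with $q\equiv\pm3\pmod8$, then $\tS\le A$, and an element of order
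$4$ works in the same way.

Let $S=\PSL_2(q)$ with $q\equiv\eps=\pm1\pmod8$. Let $\xi$ be a character of
order $4$ of the cyclic torus of $S$ of order $(q-\eps)/2$, and let $Q_0$ be the
Sylow $2$-subgroup of this torus. The associated $\theta\in\Irr(B_0(S))$ has
degree $q+\eps$, is rational and $A$-invariant, and equals $\eps(\xi+\bar\xi)$ on
$Q_0\setminus\{1\}$. Hence
$$[\theta_{Q_0},\xi_{Q_0}]=\eps+(q-\eps)/|Q_0|$$
is odd. Let $Q_0\le P\in\Syl_2(A)$. Then $Q_0$ is characteristic of index $2$ in
the dihedral group $Q=P\cap S$, so $(\xi_{Q_0})^Q$ is irreducible and
$P$-invariant. As $\Out(S)$ is abelian, we conclude by Lemma~\ref{lem:mult} and
Lemma~\ref{lem:blocks}(b) and~(e).
\end{proof}

\begin{prop}
 Theorem~{\rm\ref{thm:as}} holds if $p$ is odd and $p\ne\ell$.
\end{prop}

\begin{proof}
Suppose first that $p$ divides $|Z|$. Then $p\mid q-\eps$, and either
$S=\PSL_n(\eps q)$ with $p\mid n$, or $S=E_6(\eps q)$ with $p=3$. Let $\omega$
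have order $(q-\eps)_p$, and let $s\in G^*$ be conjugate to
$\alpha^\vee(\omega)$. Its centraliser is a Levi subgroup of type $A_{n-3}$,
respectively $A_5$. So its class size is divisible by $(q^n-\eps^n)/(q-\eps)$,
respectively $\Phi_9(\eps q)$, and hence by $p$. By Lemma~\ref{lem:root}, $s$ is
separated unless $S=\PSL_3(\eps q)$ and $(q-\eps)_3=3$. In that case $|S|_3=9$
and $|\Out(S)|_3=3$, so $\tS\le A$. Thus Lemma~\ref{lem:crit}(b) always applies.

From now on $p\nmid|Z|$, so all $p$-elements are separated. Suppose that $G^*$
has non-abelian Sylow $p$-subgroups. By \cite{NST}, a simple group of Lie type
with non-abelian Sylow $p$-subgroups has a $p$-element of class size divisible by
$p$, except possibly for ${}^2F_4(q)'$ with $p=3$. Applying this to $G^*/Z$, we
are done by Lemma~\ref{lem:crit}(b) unless $S={}^2F_4(q)$ and $p=3$.

In that case consider the permutation module on the Borel subgroups of $S$ over
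the $3$-adic integers. Its endomorphism ring is the same for $A$ as for $S$,
namely the Hecke algebra of type $I_2(8)$ with parameters $q,q^2$. The linear
representations sending the generators to $(q,q^2)$ and to $(-1,q^2)$ agree
modulo $3$. So the corresponding constituents of the permutation character lie in
the same block of $A$. The first is $1_A$. The second is rational and irreducible
on $S$, and its degree $q(q^2-q+1)(q^4-q^2+1)$ is divisible by $3$.

Finally suppose that $G^*$ has abelian Sylow $p$-subgroups. By
\cite[Thm~4.10.2]{GLS} so has $S$, and they are homocyclic of exponent
$(q^e-1)_p$, where $e$ is the order of $q$ modulo $p$. Thus $p$ divides
$|\tS A:\tS|$. The Sylow $3$-subgroups of $D_4(q)$ and ${}^3D_4(q)$ are
non-abelian, so $\tS A$ contains a field automorphism $\phi$ of order $p$. It is
central in $D_0$, and corresponds to a Steinberg map $F_0$ of $\bG^*$ with
$F_0^p=F$. The group $\bG^{*F_0}$ is defined over the field with $q_0=q^{1/p}$
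elements, so its $p$-elements have order at most $(q_0^e-1)_p<(q^e-1)_p$. By the
Lang--Steinberg theorem, the class of an element $s\in G^*$ of order
$(q^e-1)_p$ is therefore not $F_0$-stable. So $\phi$ moves $\chi_s$, and $p$
divides $|A:A_{\chi_s}|$. Again Lemma~\ref{lem:crit}(b) applies.
\end{proof}

In view of the classification of finite simple groups, these propositions prove
Theorem~\ref{thm:as}.

\section{Central extensions}\label{sec:central}

In this section we construct $K$-valued characters in the principal block over a
given central character. The following lemma lets us pass through quotients of
order prime to $p$.

\begin{lem}\label{lem:det}
 Let $G/N$ be a $p'$-group and let $\theta\in\Irr_K(N)$ be $G$-invariant. Suppose
 that $[\Psi_N,\theta]=\pm1$ for some $K$-valued $\Psi\in\ZZ\Irr(B_0(G))$. Then
 $\theta$ has an extension in $\Irr_K(B_0(G))$.
\end{lem}

\begin{proof}
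We may assume that the sign is $+$. Let $\chi_i$ be the constituents of $\Psi$
over $\theta$, with multiplicities $a_i$, and write $(\chi_i)_N=e_i\theta$. Then
$\sum a_ie_i=1$. The order of the cohomology class associated with $\theta$
divides each $e_i$, so $\theta$ has an extension $\tilde\theta$ to $G$. Write
$\chi_i=\beta_i\tilde\theta$ with $\beta_i\in\Irr(G/N)$, and put
$$\hat\theta=\tilde\theta\prod_i\det(\beta_i)^{a_i}.$$
Since $\sum a_ie_i=1$, this extension does not depend on the choice of
$\tilde\theta$. It is therefore fixed by $\cG$.

Let $P\in\Syl_p(N)$ and $M=N\bC_G(P)\unlhd G$. By Lemma~\ref{lem:blocks}(c) there
is just one character in $B_0(M)$ over $\theta$, and it has the form
$\nu\tilde\theta_M$ with $\nu\in\Irr(M/N)$ linear. So $(\beta_i)_M=e_i\nu$ for
all $i$, and $\hat\theta_M=\nu\tilde\theta_M$. By Lemma~\ref{lem:blocks}(b),
$\hat\theta$ lies in $B_0(G)$.
\end{proof}

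\begin{lem}\label{lem:qs}
 Let $L$ be quasi-simple with centre $Z$ of order $p$, such that $L/Z$ has
 abelian Sylow $p$-subgroups. Let $1\ne\la\in\Irr(Z)$. Then there is
 $\theta\in\Irr_K(B_0(L))$ over $\la$ such that one of the following holds.
 \begin{enumerate}[\rm(a)]
  \item The Sylow $p$-subgroups of $L$ are extraspecial of order $p^3$, and
   $p^2[\theta,1]^0=\pm1$.
  \item $p=3$, $|\Out(L)|=2$, and the outer automorphisms invert $Z$.
 \end{enumerate}
\end{lem}

\begin{proof}
The possible groups are listed in \cite[\S2.1]{MMRS}. For $p=2$ they are the
groups $\SL_2(q)$ with $q\equiv\pm3\pmod8$. For $p=3$ they are $\SL_3(\eps q)$
with $(q-\eps)_3=3$, and $3.\fA_6$, $3.\fA_7$, $3.M_{22}$, $3.O'N$. There are
none for $p\ge5$. The last three groups satisfy (b). As noted there, they have
faithful $\QQ(\zeta_3)$-valued characters in the principal block, of degrees
$15$, $231$ and $495$.

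The other groups have Sylow subgroups as in (a). We use \eqref{eq:DL}, and
membership in $B_0(L)$ then follows from Lemma~\ref{lem:blocks}(d). For
$\SL_2(q)$ take $\theta=\pm R_\bT(\xi)$, where $|\bT^F|_2=4$ and $\xi$ has order
$4$. For $\SL_3(\eps q)$ take the faithful character
$\theta=\pm\frac12(R_{\bT_1}(\xi)-R_{\bT_2}(\xi))$ of degree $q(q^2+\eps q+1)$.
Here $\xi$ is a linear character of order $3$ of the Levi subgroup
$\GL_2(\eps q)$, and the two tori of this subgroup have orders $(q-\eps)^2$ and
$q^2-1$. Then $9[\theta,1]^0=\pm\frac92(\frac19-\frac13)=\mp1$. For $3.\fA_6$
take $\theta$ of degree $15$. It has value $-1$ on the $135$ elements of order
$2$ or $4$ and vanishes on those of order $5$, so
$9[\theta,1]^0=9(15-135)/1080=-1$. In all cases $\theta$ is $K$-valued, and
$\theta$ or $\bar\theta$ lies over $\la$.
\end{proof}

\begin{prop}\label{prop:central}
 Let $Z\le\bZ(G)$ have order $p$, and suppose that $G/Z$ has abelian Sylow
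 $p$-subgroups. Then every $1\ne\la\in\Irr(Z)$ lies under a character in
 $\Irr_K(B_0(G))$.
\end{prop}

\begin{proof}
By induction on $|G|$ we may assume that every non-trivial normal subgroup
contains $Z$. Then $\bO_{p'}(G/Z)=1$. By \cite[Thm~2.1]{KS}, $\bO^{p'}(G/Z)$ is a
direct product of a $p$-group and non-abelian simple groups. So $\bO^{p'}(G)$ is
a central product over $Z$ of $R=\bO_p(G)$ and groups $L_1,\dots,L_t$ with
$L_i/Z$ simple. Each $L_i$ is perfect, since the derived subgroups of the
non-perfect ones generate a normal subgroup meeting $Z$ trivially.

Choose $\mu\in\Irr(R)$ over $\la$, and $\theta_i\in\Irr(L_i)$ as in
Lemma~\ref{lem:qs}. Number the factors so that case (a) holds for $i\le m$ and
case (b) for $i>m$. Then $N=RL_1\cdots L_m$ and $E=ZL_{m+1}\cdots L_t$ are normal
in $G$. Using outer automorphisms, we can fix a compatible system of isomorphisms
between the isomorphic factors of $E$, all trivial on $Z$. We choose the
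$\theta_i$ for $i>m$ to correspond under these maps. Put
$$\alpha=\mu\theta_1\cdots\theta_m\in\Irr(N),\qquad
  \beta=\theta_{m+1}\cdots\theta_t\in\Irr(E),$$
with $\beta=\la$ if $m=t$. By the Clifford correspondence and
Lemma~\ref{lem:blocks}(a), we may replace $G$ by the stabiliser of the character
$\alpha\beta$ of $NE$.

Let $Y$ be the group of those elements of $G$ that permute the factors of $E$
by means of the fixed isomorphisms. Automorphisms of these factors which
centralise $Z$ are inner, so $G=EY$ and $E\cap Y=Z$. Also
$N\le\bC_G(E)\le Y$, and $Y/N$ is a $p'$-group.

Let $P=RP_1\cdots P_m\in\Syl_p(Y)$, where $P_i\in\Syl_p(L_i)$. Let
$\eta\in\Irr(P)$ be the product of $\mu$ with the characters of degree $p$ of the
$P_i$ over $\la$. It equals $p^m\mu$ on $R$ and vanishes elsewhere, so it is
constant on $Y$-conjugate elements of $P$. By \cite{BP}, the function
$\Psi=1_Y*\eta$ belongs to $\ZZ\Irr(B_0(Y))$. It is given by
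$\Psi(y)=p^m\mu(y_p)$ if $y_p\in R$, and $\Psi(y)=0$ otherwise, so it is
$K$-valued. An element of $N$ with $p$-part in $R$ is uniquely a product of an
element of $R$ and $p$-regular elements of $L_1,\dots,L_m$. As
$|N|=|R|\prod_{i\le m}(|L_i|/p)$, we find
$$[\alpha,\Psi_N]=\prod_{i\le m}p^2[\theta_i,1]^0=\pm1.$$
By Lemma~\ref{lem:det}, $\alpha$ has an extension $\hat\alpha\in\Irr_K(B_0(Y))$.

Letting $Y$ permute the tensor factors, we extend $\beta$ to a $K$-valued
character $\hat\beta$ of $E\rtimes Y$. The product $\hat\alpha\hat\beta$ is
trivial on the kernel of $E\rtimes Y\to G$, so it defines $\chi\in\Irr_K(G)$ over
$\la$. On the central product $M=E\bC_G(E)$, $\chi$ is the product of $\beta$ and
$\hat\alpha_{\bC_G(E)}$. Hence $\chi_M$ lies in $B_0(M)$ by
\cite[Lemma~4.1]{MN23}. The centraliser of a Sylow $p$-subgroup of $E$ normalises
each factor of $E$, and so lies in $M$. By Lemma~\ref{lem:blocks}(b), $\chi$ lies
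in $B_0(G)$.
\end{proof}

\section{Orbits of length prime to $p$}\label{sec:orbits}

Here we derive two consequences of the classification theorems of Giudici,
Liebeck, Praeger, Saxl and Tiep \cite{GLPST}.

\begin{prop}\label{prop:linear}
 Let $V=\FF_p^d$, and let $X\le\GL(V)$ be irreducible and primitive with
 non-trivial abelian Sylow $p$-subgroups. Let $X_0\le X$, and suppose that each
 vector is fixed by a Sylow $p$-subgroup of $X$ contained in $X_0$. Then
 $\Irr_K(X_0)$ contains a character of degree divisible by $p$.
\end{prop}

\begin{proof}
All orbits of $X$ and of $X_0$ have length prime to $p$. We apply
\cite[Thm~1]{GLPST} and the list of transitive linear groups
\cite[Appendix~1]{Li}. Keeping only the groups with non-trivial abelian Sylow
$p$-subgroups, we are left with three cases:
\begin{enumerate}[(i)]
 \item $X\le\GaL_1(p^d)$;
 \item $L=\bO^{p'}(X)$ is $\SL_2(q)$ with $|V|=q^2$, or $p=3$ and $(L,d)$ is one
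  of $(\SL_2(5),4)$, $(\PSL_2(11),5)$, $(M_{11},5)$, $(\SL_2(13),6)$;
 \item $|V|=3^4$, $R=2^{1+4}_-\unlhd X$ and $X/R\le\fS_5$.
\end{enumerate}

In (i), let $q=p^{d/p}$ and let $p^k$ be the $p$-part of $d$. By
\cite[Lemma~2.7]{GLPST}, $X_0$ contains the Frobenius group
$C\langle\phi\rangle$, where $C\le\FF_{p^d}^\times$ has order $(q^p-1)/(q-1)$ and
$\phi(v)=v^q$. This subgroup is normal, so
$X_0=C\rtimes\bN_{X_0}(\langle\phi\rangle)$ by the Frattini argument. Since $q$
has order $p$ modulo $r=r_k$, the prime $r$ divides $|C|$. So $X_0$ has a
quotient $C_r\rtimes Y$, where $Y\le(\ZZ/r\ZZ)^\times$ has order divisible by
$p$. Its irreducible characters of degree $|Y|$ are $K$-valued, because $\cG$
acts on $\langle\zeta_r\rangle$ through a subgroup of $Y$.

In (ii), some vector has a stabiliser in $L$ with a normal Sylow $p$-subgroup.
In the order listed, there are such stabilisers of order $q$, $3$, $6$, $36$ and
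$3$. Thus each Sylow $p$-subgroup of $X$ is the only one fixing a certain
vector, and so $L\le X_0$. If $L=\SL_2(q)$, the doubly transitive action of $X_0$
on the $q+1$ lines gives a rational irreducible character of degree $q$. In the
next three cases $X_0$ has a quotient $\fA_5$, $\fS_5$, $\PSL_2(11)$ or $M_{11}$.
These have irreducible characters of degrees $3$, $6$, $12$ and $45$ with values
in $\QQ(\sqrt5)$. In the last case $X_0=X=\SL_2(13)$ has an irreducible character
of degree $6$ with values in $\QQ(\sqrt{13})$.

In (iii), $\fS_5$ permutes naturally the five pairs $\pm u$ of non-central
involutions of $R$. Each such involution fixes a non-zero vector, and no other
one fixes that vector. So for each of the five points, the image of $X_0$ in
$\fS_5$ contains a $3$-cycle fixing it. This image is therefore $\fA_4$, $\fS_4$,
$\fA_5$ or $\fS_5$, and has a $K$-valued irreducible character of degree $3$
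or~$6$.
\end{proof}

\begin{prop}\label{prop:perm}
 Let $Y\le\fS_n$ be primitive with non-trivial abelian Sylow $p$-subgroups, and
 suppose that all its orbits on subsets have length prime to $p$.
 \begin{enumerate}[\rm(a)]
  \item If $p=2$, then $\Irr_K(Y)$ contains a character of degree $2$.
  \item If $p$ is odd, there is a non-empty set $T$ of points with the following
   property. For each $j\notin T$, let $P_j\in\Syl_p(Y)$ stabilise $T\cup\{j\}$.
   Then every $P_j$ stabilises $T$, and any subgroup of $Y_T$ containing all the
   $P_j$ has a rational irreducible character of degree divisible by $p$.
 \end{enumerate}
\end{prop}

\begin{proof}
We use \cite[Thm~2]{GLPST}. If $p=2$, then $Y$ is $\fS_3$ or $D_{10}$, and (a)
follows as $\sqrt5\in K$. If $p$ is odd, then either $\fA_n\le Y$ with $n=ap-1$
and $2\le a\le p$, or $(n,p)=(8,3)$ and $Y\le\operatorname{AGL}_3(2)$.

In the first case take $|T|=p-2$. Then $T\cup\{j\}$ is the set of fixed points of
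$P_j$. In the second case let $T$ be an affine plane. It is the only plane in
$T\cup\{j\}$, and $P_j$ has order $3$ and exactly two fixed points. In both cases
$P_j$ stabilises $T$. On the complement $T'$ of $T$ it induces a group generated
by $p$-cycles, with $j$ as its only fixed point.

An orbit of $\langle P_j\mid j\in T'\rangle$ on $T'$ thus has length $1$ or $0$
modulo $p$, according as it contains a given $j$ or not. So this group is
transitive on $T'$, and $|T'|\equiv1\pmod p$. It is primitive, because a
$p$-cycle cannot move a block of size greater than $1$. As it contains a
$p$-cycle and $|T'|>p$, it is doubly transitive by Jordan's theorem
\cite[Thm~13.1]{Wi}. Any overgroup in $Y_T$ therefore has a rational irreducible
character of degree $|T'|-1$.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

If $G$ has abelian Sylow $p$-subgroups, then all characters in $B_0(G)$ have
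height zero by \cite{KM}. So the sufficiency of conditions (1)--(3) amounts to
the following.

\begin{thm}\label{thm:suff}
 Let $K$ satisfy {\rm(1)--(3)}. If all characters in $\Irr_K(B_0(G))$ have degree
 prime to $p$, then $G$ has abelian Sylow $p$-subgroups.
\end{thm}

\begin{proof}
Let $G$ be a counterexample of minimal order. The hypothesis passes to quotients,
so all proper quotients have abelian Sylow $p$-subgroups. Hence $G$ has a unique
minimal normal subgroup $N$, and $p$ divides $|N|$. If $p=2$, then
$G=\bO^{2'}(G)$ by Lemma~\ref{lem:blocks}(e). Let $Q\in\Syl_p(N)$ and
$M=N\bC_G(Q)\unlhd G$.

Call $\theta\in\Irr(N)$ \emph{good} if it has an extension
$\hat\theta\in\Irr_K(B_0(G_\theta))$. In that case
$(\beta\hat\theta)^G\in\Irr_K(B_0(G))$ for all
$\beta\in\Irr_K(G_\theta/M_\theta)$, by the theorems of Gallagher and Clifford
and Lemma~\ref{lem:blocks}(a) and~(b). Therefore
\begin{equation}\label{eq:good}
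 p\nmid|G:G_\theta|\,\beta(1)\quad\text{for all good $\theta$ and all }
 \beta\in\Irr_K(G_\theta/M_\theta).
\end{equation}

We claim that there is a decomposition $N=N_1\times\dots\times N_t$, together
with characters $1\ne\theta_i\in\Irr(N_i)$, such that
\begin{itemize}
 \item $G$ permutes the $N_i$ transitively, inducing on
  $\Omega=\{1,\dots,t\}$ a group of order divisible by $p$;
 \item for every $I\subseteq\Omega$, the character $\theta_I$ with components
  $\theta_i$ for $i\in I$ and trivial components elsewhere is good.
\end{itemize}

Suppose first that $N$ is abelian, so $M=\bC_G(N)$. Let $1\ne\la\in\Irr(N)$.
Proposition~\ref{prop:central}, applied to $G_\la/\ker\la$, gives
$\psi\in\Irr_K(B_0(G_\la))$ over $\la$. Then $\psi^G\in\Irr_K(B_0(G))$, so
$p\nmid\psi(1)$. The restriction of $\psi$ to a Sylow $p$-subgroup of $G_\la$
thus has a linear constituent, which extends $\la$. By \cite[Thm~6.26]{Is}, $\la$
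extends to $G_\la$, and we may choose an extension of $p$-power order. Such a
character lies in $\Irr_K(B_0(G_\la))$. So all characters of $N$ are good. If
$P\in\Syl_p(G)$ centralised $N$, they would all extend to $P$; as $P'\le N$, this
would give $P'=1$. Hence $p$ divides $|G:M|$.

Write $N=N_1\times\dots\times N_t$ with the non-trivial factors $N_i$ permuted by
$G$ and $t\ge1$ maximal. Choose any $1\ne\theta_i\in\Irr(N_i)$. The group $X$
induced by $\bN_G(N_1)$ on $V=\Irr(N_1)$ is irreducible and primitive. Assume
that $G$ induces a $p'$-group on $\Omega$. Then $p$ divides $|X|$. Let
$\la=\theta_{\Omega\setminus\{1\}}$. The group $G_\la$ normalises $N_1$; let
$X_0$ be its image in $X$. For each $\mu\in V$, by \eqref{eq:good} some Sylow
$p$-subgroup of $G$ fixes $\mu\la$. It normalises every $N_i$, so it fixes both
$\mu$ and $\la$. Thus Proposition~\ref{prop:linear} applies to $X_0$. As $X_0$
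is a quotient of $G_\la/M_\la$, this contradicts \eqref{eq:good}. The claim is
proved for abelian $N$.

Now let the $N_i$ be the simple factors of a non-abelian $N$. Put $S=N_1$ and
$A=\bN_G(S)/\bC_G(S)$. Suppose that $A$ has non-abelian Sylow $p$-subgroups, and
inflate the character from Theorem~\ref{thm:as} to $\bN_G(S)$. It lies over some
$\xi\times1\times\dots\times1$ with $\xi\ne1_S$, whose stabiliser is contained in
$\bN_G(S)$. So it induces to a character in $\Irr_K(B_0(G))$ of degree divisible
by $p$, which is impossible.

Hence $A$ has abelian Sylow $p$-subgroups. We embed $G$ in
$W=A\wr\fS_t\le\Aut(N)$, and see that $G$ must induce on $\Omega$ a group of
order divisible by $p$. Let each $\theta_i$ be the character $\vhi$ of
Proposition~\ref{prop:abelian}, with extension
$\hat\vhi\in\Irr_K(B_0(A_\vhi))$. The stabiliser of $\theta_I$ in $W$ is
$(A_\vhi\wr\fS_{|I|})\times(A\wr\fS_{t-|I|})$. Tensor induction of $\hat\vhi$
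gives a $K$-valued extension of $\theta_I$ to this group. It lies in the
principal block by Lemma~\ref{lem:blocks}(b), applied to the base group. By
Lemma~\ref{lem:down} so does its restriction to $G_{\theta_I}$. This completes
the proof of the claim. Note that $M$ acts trivially on $\Omega$ in both cases.

Take an unrefinable chain of blocks of imprimitivity from a point to $\Omega$.
The group induced on $\Omega$ embeds in the iterated wreath product of the
primitive groups attached to consecutive terms. So there is a block
$\Delta=\Delta_1\cup\dots\cup\Delta_n$ whose stabiliser induces on the smaller
blocks $\Delta_j$ a primitive group $Y$ of order divisible by $p$. If $p=2$ we
take $\Delta=\Omega$, as we may since $G=\bO^{2'}(G)$. The Sylow $p$-subgroups of
$Y$ are abelian.

For $\emptyset\ne T\subseteq\{1,\dots,n\}$ put $\theta(T)=\theta_I$, where
$I=\bigcup_{j\in T}\Delta_j$. The group $G_{\theta(T)}$ stabilises $I$, hence
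also $\Delta$ and $T$. By \eqref{eq:good} it contains a Sylow $p$-subgroup of
$G$, and this maps onto a Sylow $p$-subgroup of $Y$. So
Proposition~\ref{prop:perm} applies to $Y$. For $p=2$, part (a) contradicts
\eqref{eq:good} with $\theta=1_N$.

For odd $p$ take $T$ as in part (b). For $j\notin T$ choose a Sylow $p$-subgroup
of $G$ fixing $\theta(T\cup\{j\})$. Its image $P_j$ in $Y$ stabilises $T$, so it
also fixes $\theta(T)$. Thus the image of $G_{\theta(T)}$ in $Y$ lies in $Y_T$
and contains all the $P_j$. It therefore has a rational irreducible character of
degree divisible by $p$. This contradicts \eqref{eq:good}.
\end{proof}

It remains to show, by means of examples, that the three conditions are
necessary. The linear groups used below occur in \cite[Thm~1]{GLPST}.

\begin{prop}
 Every height zero field $K$ for $p$ satisfies {\rm(1)--(3)}.
\end{prop}

\begin{proof}
(1) For $n\ge2$ consider the non-abelian $p$-group
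$\langle x,y\mid x^{p^{n+1}}=y^p=1,\ x^y=x^{1+p^n}\rangle$. Each of its
non-linear irreducible characters has value $p\zeta$ at the central element
$x^p$, with $\zeta$ a primitive $p^n$-th root of unity. So $\zeta_{p^n}\in K$.

(2) Let $q=p^{p^{k-1}}$ and $V=\FF_{q^p}$. Let $C\le\FF_{q^p}^\times$ have order
$m=(q^p-1)/(q-1)=\Phi_{p^k}(p)$, and let $\phi(v)=v^q$. Then
$X=C\langle\phi\rangle$ is a Frobenius group of order $mp$, and $G=V\rtimes X$
has non-abelian Sylow $p$-subgroups. The trace form identifies $\Irr(V)$ with
$V$ and respects $X$-orbits. Since $\phi(v)/v\in C$ for $v\ne0$, all non-trivial
orbits have length $m$. So the irreducible characters of $G$ which are
non-trivial on $V$ have the $p'$-degree $m$.

Hence $\mu^X$ is $K$-valued for some $1\ne\mu\in\Irr(C)$. Every element of
$\Gal(K(\zeta_m)/K)$ then sends $\mu$ to some $\mu^{q^i}$. If $r$ is a prime
dividing the order of $\mu$, it follows from $q^p\equiv1\pmod r$ that
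$[K(\zeta_r):K]$ divides $p$.

(3) The group $L=\PSL_2(11)$ permutes the coordinates of $\FF_3^{11}$ doubly
transitively and preserves the perfect ternary Golay code $\mathcal C$. Let $N$
be the $L$-module with $\Irr(N)=\FF_3^{11}/\mathcal C$. Then $G=N\rtimes L$ has
non-abelian Sylow $3$-subgroups. Its irreducible characters are the
$(\hat\la\beta)^G$, where $\hat\la$ is the extension of $\la\in\Irr(N)$ trivial
on $L_\la$, and $\beta\in\Irr(L_\la)$. As $\zeta_3\in K$, such a character is
$K$-valued only if $\beta$ is.

Each coset of $\mathcal C$ contains a unique vector of weight at most $2$. So
$L_\la$ is $L$, a point stabiliser $\fA_5$, a two-point stabiliser $\fS_3$, or
the stabiliser $\fS_3.2$ of a pair. All of these have index prime to $3$, and the
last two have no irreducible character of degree divisible by $3$. The
irreducible characters of $L$ and of $\fA_5$ of degree divisible by $3$ have
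degree $12$, respectively $3$, and field of values $\QQ(\sqrt5)$. Hence
$\sqrt5\in K$ if $p=3$.
\end{proof}

\end{document}
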